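\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\aet}{{\ae}ther}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title{Regular Black Holes in Lorentz-Violating Gravity:\\ Obstructions and Exact Vacuum Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazza and Liberati proposed non-singular versions of the black hole of khronometric theory, and conjectured that geometries of this kind solve full non-projectable Ho\v{r}ava gravity. We show that their configurations are not vacuum solutions, whatever the higher-order potential. More generally, smooth stationary spherical solutions with a regular centre cannot form a family of varying mass, and a black bounce must have a throat comparable in size to its horizon. We then modify the kinetic term. Using the preferred foliation, we construct four-dimensional polynomial densities of every order that behave as quasi-topological ones in spherical symmetry and contain only first time derivatives. Their resummation reduces to khronometric theory at low energies and obeys a Birkhoff theorem. The connected configurations of Mazza and Liberati, metric and \aet\ alike, are exact vacuum solutions of this theory for every positive mass. Above a mass threshold they have an inner and an outer universal horizon, and are the only stationary spherical solutions with a universal horizon, up to time reversal.
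\end{abstract}

\section{Introduction}\label{sec:intro}

Ho\v{r}ava gravity \cite{Horava} improves the ultraviolet behaviour of general relativity (GR) by singling out a foliation of spacetime. Its Lagrangian consists of a kinetic term, quadratic in the extrinsic curvature of the leaves, and a potential with up to six spatial derivatives. The non-projectable version \cite{BPS} reduces at low energies to khronometric theory, in which the leaves are the level sets of a scalar $T$, the khronon. Their unit normal $u^a$ is called the \aet.

Signals may be arbitrarily fast in this setting, so Killing horizons (KHs) do not confine them. Black holes exist nonetheless, and are bounded by universal horizons (UHs): leaves on which $u^a$ is orthogonal to the stationary Killing vector $\chi^a$ \cite{BJS,BS}. The known vacuum black holes of khronometric theory are singular, and one may hope that the higher-order potential removes the singularity. The possible outcomes were classified in \cite{CDLV}. The geometry is either \emph{connected}, with a regular centre, or \emph{non-connected}, with a throat of finite area.

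Mazza and Liberati \cite{ML} gave explicit metrics and \aet\ flows in both classes, including black holes with an inner UH. These were not obtained from field equations. The authors conjectured that the full theory has qualitatively similar solutions, and regarded a direct check as all but out of reach.

The aim of this paper is to find out which theories such configurations do solve. We first examine Ho\v{r}ava gravity itself, by means of two identities that do not depend on the potential. The outcome is negative: the configurations of \cite{ML} are never vacuum solutions, and no other smooth stationary spherical family can play their role over a range of astrophysical masses. We then keep the symmetries and the low-energy limit, but allow higher powers of the extrinsic curvature. This gives a theory whose field equations determine both the metric and the \aet\ of the connected configurations, with the mass as an integration constant.

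Several earlier results are close to ours. In $(2+1)$-dimensional projectable Ho\v{r}ava gravity the higher-order terms do not resolve the singularity \cite{Lara}, while the regular Ho\v{r}ava black holes of \cite{Park} are supported by matter. Exact regular black holes with a preferred foliation appear in \cite{BNI}, in a branch of beyond-Horndeski theory that is disformally related to GR; there, the radial profile of the scalar is not fixed by the field equations. They also appear in mimetic gravity \cite{Giesel,LS}, where the \aet\ is geodesic. In GR coupled to non-linear electrodynamics, regularity is known to constrain the mass \cite{BJSm}.

Our mechanism for regularising the \emph{metric} is that of the two-dimensional models of \cite{KMT}, which are realised by towers of quasi-topological densities in five or more dimensions \cite{BCH}. The four-dimensional, purely metric realisations \cite{CCZ,BCHM,BCR,Colleaux,Mazza} all use non-analytic curvature invariants. We show that a preferred foliation removes the need for them, which extends to all orders the Gauss--Bonnet construction of \cite{AGM}. To our knowledge, the resulting solutions are the first regular black holes with inner and outer UHs to be derived from an action.

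\bigskip

Section~\ref{sec:setup} fixes the notation and recalls the configurations of \cite{ML}. The obstructions are derived in section~\ref{sec:nogo}. We define the new theory in section~\ref{sec:theory}, solve it in section~\ref{sec:sol} and study the horizons in section~\ref{sec:hor}. Section~\ref{sec:conc} concludes. Appendices~\ref{app:smooth} and~\ref{app:boost} contain two technical proofs.

\section{A singular black hole and its regularisations}\label{sec:setup}

Let $N$ be the lapse and $\gamma_{ij}$ the metric of the leaves, with Ricci tensor $\cR_{ij}$ and extrinsic curvature $K_{ij}$, and let $a_i=\partial_i\ln N$. We consider actions
\begin{equation}
S=\frac{1}{16\pi G}\int \dd T\,\dd^3x\,N\sqrt{\gamma}\,L .
\end{equation}
Khronometric theory corresponds to
\begin{equation}\label{eq:Lkh}
L_{\rm kh}=\cR+\alpha\,a_ia^i+(1-\beta)\left[K_{ij}K^{ij}-(1+\mu)K^2\right],\qquad \mu=\frac{\lambda+\beta}{1-\beta},
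\end{equation}
where $\alpha,\beta,\lambda$ are the couplings of \cite{ML}. We work in the viable range $\alpha<2$, $\beta<1$, $\mu>0$. By \emph{Ho\v{r}ava gravity} we mean $L=L_{\rm kh}-V$, where $V$ is any smooth function of $a_i$, $\cR_{ij}$ and finitely many of their spatial derivatives, whose expansion about flat space starts at fourth order in derivatives.

A stationary and spherically symmetric configuration can be written as
\begin{equation}\label{eq:ansatz}
\dd s^2=w^2\dd\tau^2-\Big(\frac{n\,\dd r}{w}-y\,\dd\tau\Big)^2-R^2\dd\Omega^2,\qquad u_a\dd x^a=w\,\dd\tau ,
\end{equation}
with $n,w,y,R$ functions of $r$. We set $n=1$ except when varying the action. Then $w=u_a\chi^a$, $y=u^r$, and the coordinate $v$ defined by $\dd v=\dd\tau+\dd r/[w(w-y)]$ gives
\begin{equation}\label{eq:EF}
\dd s^2=F\dd v^2-2\,\dd v\,\dd r-R^2\dd\Omega^2,\qquad F=w^2-y^2,\qquad u^v=\frac{1}{w-y}.
\end{equation}
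KHs are zeros of $F$. UHs are zeros of $w$, which we assume to be isolated. Note that $y\neq0$ throughout a trapped region, $F<0$.

The radial derivative along a leaf, the acceleration, and the radial and tangential eigenvalues of $K^i_j$ are
\begin{equation}\label{eq:frame}
D=\frac{w}{n}\,\partial_r,\qquad a=\frac{w'}{n},\qquad K_1=\frac{y'}{n},\qquad K_2=\frac{yR'}{nR}.
\end{equation}
The radial and tangential eigenvalues of $\cR^i_j$ are $-2D^2R/R$ and $-D^2R/R+[1-(DR)^2]/R^2$. No negative power of $w$ occurs. Hence the reduced Lagrangian $\cL=nR^2L$ is smooth across UHs, and its four Euler--Lagrange equations are the non-trivial components of the field equations.

We call a configuration \emph{asymptotically flat} if
\begin{equation}\label{eq:AF}
R=r+\text{const}+O(r^{-1}),\qquad w=1-\frac{M}{r}+O(r^{-2}),\qquad y=O(r^{-2}),
\end{equation}
and these expansions can be differentiated term by term. It has a \emph{regular centre} at $r=0$ if $w(0)\neq0$ and the lapse, shift and spatial metric are smooth there in Cartesian coordinates. Finitely many derivatives will suffice.

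For $\alpha=0$, khronometric theory has the black hole solution \cite{BBM}
\begin{equation}\label{eq:ML}
R=r,\qquad y=-\sqrt{\frac{27}{256(1-\beta)}}\;x^2,\qquad w=\Big(1-\frac{3x}{4}\Big)\sqrt{1+\frac x2+\frac{3x^2}{16}},
\end{equation}
with $x=2M/r$. Here $w^2=1-x+27x^4/256$, so that $F=1-x-\beta y^2$.

The connected regularisation of \cite{ML} is eq.~\eqref{eq:ML} with $x=r_0(r)/r$ and $r_0(r)=O(r^3)$ near the origin. The main example is Hayward's profile \cite{Hayward},
\begin{equation}\label{eq:Hayward}
r_0(r)=\frac{2Mr^3}{r^3+2M\ell^2}.
\end{equation}
The non-connected regularisation has instead $R=\sqrt{r^2+\ell^2}$ and $x=2M/R$, as in the black bounce of Simpson and Visser \cite{SV}.

\section{Obstructions in Ho\v{r}ava gravity}\label{sec:nogo}

The potential does not contain the shift, so it cannot affect the momentum constraint. In our variables, the part of $\cL$ that depends on $y$ is
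\begin{equation}
-(1-\beta)\left[\mu R^2K^2+2R'(Ry^2)'\right],\qquad K=\frac{(R^2y)'}{R^2}.
\end{equation}
Varying $y$ gives
\begin{equation}\label{eq:mom}
\mu K'+2y\,\frac{R''}{R}=0 .
\end{equation}
This equation is exact for every $V$ and every $\alpha$.

Both proposals of \cite{ML} violate it. The connected one has $R''=0$, but $K\propto(r_0^2)'/r^2$ is not constant. The non-connected one has $K=0$, but $yR''\neq0$. Therefore \emph{neither is a vacuum solution of Ho\v{r}ava gravity, for any choice of the potential.} We now ask whether other profiles could do better, writing $P=R'/R$.

\subsection{Connected regularisation}\label{sec:nogoC}

In terms of $z=Ry$, eq.~\eqref{eq:mom} reads
\begin{equation}
z''=\left[2P^2-\Big(1+\frac2\mu\Big)\frac{R''}{R}\right]z .
\end{equation}
Suppose that $R''\le0$ everywhere, which is the radial null convergence condition. The bracket is then non-negative, so $z^2$ is convex. It vanishes at a regular centre and at infinity, hence identically, and $F=w^2\geq0$. Thus \emph{an asymptotically flat vacuum solution with a regular centre and $R''\le0$ has no trapped region.} This excludes all regular black hole metrics with $g_{tt}g_{rr}=-1$, whichever stationary, spherical, asymptotically flat \aet\ accompanies them.

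Geometries with $R''>0$ somewhere evade this argument, but meet a second obstruction. It holds in a wider class of theories. Let $L$ be any function of $K_{ij}$, $a_i$, $\cR_{ij}$ and finitely many of their spatial derivatives, equal to $L_{\rm kh}$ up to terms with four or more derivatives. Consider a smooth family, labelled by $\nu$, of asymptotically flat vacuum solutions of the form \eqref{eq:ansatz}. Assume that they have a regular centre and are smooth across all UHs, and that eq.~\eqref{eq:AF} can be differentiated in $\nu$. \emph{If $L$ is smooth on these solutions, centre included, then $M$ does not depend on $\nu$.}

The proof adapts the standard derivation of the first law \cite{SW,IW}. Write $\varphi=(n,w,y,R)$ and
\begin{equation}\label{eq:var}
\delta\cL=E\cdot\delta\varphi+\vartheta(\delta\varphi)',
\end{equation}
where $E=0$ are the field equations and $\vartheta$ is linear in $\delta\varphi$. By eq.~\eqref{eq:frame}, $L$ is invariant under a common constant rescaling of $n,w,y$, so $\cL$ is homogeneous of degree one in them. On a solution, eq.~\eqref{eq:var} then gives $\cL=\mathcal N'$, where $\mathcal N$ is $\vartheta$ evaluated on $\delta\varphi=(n,w,y,0)$. It also gives $\partial_\nu\cL=\vartheta(\partial_\nu\varphi)'$. Hence
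\begin{equation}
\Phi=\partial_\nu\mathcal N-\vartheta(\partial_\nu\varphi)
\end{equation}
is independent of $r$. UHs do not interrupt this conservation law, because $\cL$ is smooth there.

Near the centre, both variations are smooth variations of the lapse, shift and spatial metric. Integrating by parts in Cartesian coordinates shows that $\vartheta$ is the flux of a bounded vector through the sphere of radius $r$, and the same holds for $\partial_\nu\mathcal N$. So $\Phi=O(r^2)$, and therefore $\Phi=0$.

At infinity, the Cartesian fields differ from their flat values by $O(1/r)$, and each derivative costs a further power of $r$. A term of $L$ with $d\geq2$ derivatives thus contributes $O(r^{2-d})$ to $\Phi$, and only $L_{\rm kh}$ survives. Its kinetic part does not contribute, since $y=O(r^{-2})$. The remainder is
\begin{equation}
nR^2(\cR+\alpha a^2)=2n+\frac{2R'(Rw^2)'+\alpha R^2w'^2}{n}-\Big(\frac{4Rw^2R'}{n}\Big)' .
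\end{equation}
The total derivative cancels between the two terms of $\Phi$. The other terms have momenta $p_w=4RR'w+2\alpha R^2w'$ and $p_R=4w^2R'+4Rww'$, so that
\begin{align}
\Phi&=\lim_{r\to\infty}\left[w\,\partial_\nu p_w-p_R\,\partial_\nu R\right]\nonumber\\
&=\lim_{r\to\infty}\left[4Rw^2\partial_\nu R'+4RR'w\,\partial_\nu w-4Rww'\partial_\nu R+2\alpha w\,\partial_\nu(R^2w')\right]
=-2(2-\alpha)\frac{\dd M}{\dd\nu}.
\end{align}
Since $\Phi=0$, the mass is constant.

Regular solutions at special values of the mass are not excluded. What is excluded is a smooth family with a free mass, such as would be needed to describe the end states of collapse.

\subsection{Non-connected regularisation}

Define $\Pi=\mu K+2Py$. Using $K=y'+2Py$ and $R''/R=P'+P^2$, eq.~\eqref{eq:mom} becomes $\Pi'=2P(y'-Py)$. It is therefore equivalent to
\begin{equation}\label{eq:system}
\mu y'=\Pi-2(1+\mu)Py,\qquad \mu\Pi'=2P\Pi-(4+6\mu)P^2y .
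\end{equation}
The second equation says that $\mu(R^{-2/\mu}\Pi)'=-(4+6\mu)R^{-2/\mu}P^2y$. If the spacetime has two asymptotically flat ends, $R^{-2/\mu}\Pi$ vanishes at both, and
\begin{equation}
\int_{-\infty}^{+\infty}R^{-2/\mu}P^2\,y\,\dd r=0 .
\end{equation}
If $y$ does not change sign, it must vanish wherever $P\neq0$, and then everywhere by uniqueness for eq.~\eqref{eq:system}. Thus \emph{the \aet\ cannot flow steadily from one universe into the other}, as it does in \cite{ML}, whether or not there are horizons.

For a black bounce there is also a local bound, which needs no assumption on the \aet\ or on the asymptotics. Let $r=0$ be a throat inside a trapped region $-r_-<r<r_+$, with $R'\le0$ on its left and $R'\geq0$ on its right. Since $y\neq0$ there, $\eta=-\Pi/y$ is finite, and eq.~\eqref{eq:system} gives
\begin{equation}\label{eq:riccati}
\mu\eta'=\eta^2+(4+2\mu)P\eta+(4+6\mu)P^2 .
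\end{equation}
This equation is invariant under reflection of $r$, which changes the signs of $\eta$ and $P$. We may therefore assume $\eta(0)\geq0$. Since $R^{-2-4/\mu}\eta$ is non-decreasing, $\eta\geq0$ on $[0,r_+)$, and all three terms on the right are non-negative there.

Keeping only the last term and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\mu\,\eta(r)\geq(4+6\mu)\int_0^rP^2\,\dd r\geq\frac{4+6\mu}{r}\,\ln^2\frac{R(r)}{R(0)} .
\end{equation}
Keeping only the first, we find $\eta(r)\le\mu/(r_+-r)$, since otherwise $\eta$ would blow up before $r_+$. Hence, \emph{on at least one side of the throat,}
\begin{equation}\label{eq:bound}
\ln\frac{R(\pm r)}{R(0)}\le\frac{\mu}{\sqrt{4+6\mu}}\sqrt{\frac{r}{r_\pm-r}},\qquad 0<r<r_\pm .
\end{equation}

Halfway to the horizon, the areal radius is thus still below $e^{\mu/2}R(0)$. For $R=\sqrt{r^2+\ell^2}$ this means that the KH has areal radius
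\begin{equation}
R_{\rm KH}<\ell\sqrt{4e^{\mu}-3},
\end{equation}
which is less than $1.2\,\ell$ for $\mu\le0.1$. A microscopic throat cannot be hidden in this way inside a macroscopic black hole.

\section{A theory for the connected configurations}\label{sec:theory}

The previous section tells us what has to change. The kinetic term must be modified, in order to alter eq.~\eqref{eq:mom}. The Lagrangian must also fail to be smooth at the curvature reached at the centre, in order to free the mass. We now build a theory with both properties. Like the seed solution \eqref{eq:ML}, it has $\alpha=0$. We set $\beta=0$ for the moment.

\subsection{Polynomial densities}

Consider the tensor
\begin{equation}
\cS^i_j=2\hat\cR^i_j-\tfrac12\hat\cR\,\delta^i_j,\qquad \hat\cR_{ij}=\cR_{ij}+KK_{ij}-K_{ik}K^k_j .
\end{equation}
By the Gauss equation, it encodes the purely spatial components of the spacetime curvature. Call its eigenvalues $\sigma_1,\sigma_2,\sigma_3$, and associate to a function $f$ the scalar
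\begin{equation}\label{eq:Z}
\cZ_f=\frac{f(\sigma_1)(\sigma_2-\sigma_3)^3+f(\sigma_2)(\sigma_3-\sigma_1)^3+f(\sigma_3)(\sigma_1-\sigma_2)^3}{(\sigma_1-\sigma_2)(\sigma_2-\sigma_3)(\sigma_3-\sigma_1)} .
\end{equation}
For $f(\sigma)=\sigma^m$ the numerator is an antisymmetric polynomial, so the ratio $\cZ_m$ is a \emph{polynomial} in $\cS^i_j$. If $e_1,e_2,e_3$ are the elementary symmetric polynomials of the eigenvalues, then
\begin{equation}
\cZ_0=3,\quad \cZ_1=e_1,\quad \cZ_2=e_2,\qquad \cZ_m=e_1\cZ_{m-1}-e_2\cZ_{m-2}+e_3\cZ_{m-3}\quad(m\geq3).
\end{equation}

In spherical symmetry two eigenvalues coincide. Set $\sigma_1=\sigma$, $\sigma_{2,3}=\psi\pm\delta$ and $b=\sigma-\psi$. The numerator of eq.~\eqref{eq:Z} is $-2\delta\,[3b^2f(\psi)+b^3f'(\psi)]+O(\delta^3)$, and the denominator is $-2\delta(b^2-\delta^2)$. Letting $\delta\to0$,
\begin{equation}\label{eq:Zsph}
\cZ_f(\sigma,\psi,\psi)=3f(\psi)+(\sigma-\psi)f'(\psi).
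\end{equation}
This is linear in $\sigma$, and it is the only property of $\cZ_f$ that we shall use in solving the field equations.

\subsection{The action}

Choose a smooth function $h(\psi)$ on $\psi<\ell^{-2}$ such that
\begin{equation}\label{eq:h}
h(0)=0,\qquad h'(0)=1,\qquad h'>0,\qquad h\to\infty\ \text{ as }\ \psi\to\ell^{-2}.
\end{equation}
Define $\Theta=(h/\psi)^2$ and $k(\psi)=\int_0^\psi\Theta$. Let $\cZ_h[t]$ denote $\cZ_h$ with $K_{ij}$ replaced by $tK_{ij}$. Our theory is
\begin{equation}\label{eq:L}
L=L_h-\mu\,\cQ^2,\qquad
L_h=2\cZ_h[0]-2\int_0^1\frac{\cZ_h[t]-\cZ_h[0]}{t^2}\,\dd t,\qquad
\cQ=K^i_j\,\frac{\partial\cZ_k}{\partial\cS^i_j}.
\end{equation}

The effect of the integral is to divide each term of $2\cZ_h$ of degree $2j$ in $K_{ij}$ by $1-2j$, as in the ADM form of Lovelock gravity \cite{TZ}. Consequently
\begin{equation}\label{eq:lapse}
L_h-K_{ij}\frac{\partial L_h}{\partial K_{ij}}=2\cZ_h ,
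\end{equation}
and the left-hand side is the variation of $NL_h$ with respect to the lapse.

At lowest order $\cZ_h=\cZ_k=\hat\cR/2$. Then $L_h=\cR+K_{ij}K^{ij}-K^2$ and $\cQ=K$, so we recover eq.~\eqref{eq:Lkh} with $\alpha=\beta=0$. The term of $L_h$ generated by $\cZ_2$ is the Gauss--Bonnet-like term of \cite{AGM}. Every order is a polynomial in $K_{ij}$ and $\cR_{ij}$, and no second time derivative appears in the action, with or without symmetry.

Eq.~\eqref{eq:Z} defines $\cZ_h$ and $\cZ_k$ as long as all the eigenvalues are below $\ell^{-2}$. Appendix~\ref{app:smooth} extends them smoothly, preserving eq.~\eqref{eq:Zsph}, so that $L$ is smooth around every spherically symmetric configuration with $\psi<\ell^{-2}$.

Our main example is
\begin{equation}\label{eq:hH}
h(\psi)=\frac{\psi}{1-\ell^2\psi}.
\end{equation}
In this case $\Theta=h'$, so $k=h$ and a single function defines the theory. It can be chosen rational. If $b_1,b_2,b_3$ are the elementary symmetric polynomials of the matrix $1-\ell^2\cS$, one may use, in place of eq.~\eqref{eq:Z},
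\begin{equation}\label{eq:rational}
\cZ_h=\frac{1}{\ell^2}\left[\frac{10\,b_1b_2-2b_1^3-27b_3}{b_2^2-2b_1b_3}-3\right].
\end{equation}
Indeed, when that matrix has eigenvalues $(\xi,\zeta,\zeta)$, the numerator equals $(4\zeta-\xi)(2\xi^2+\zeta^2)$ and the denominator equals $\zeta^2(2\xi^2+\zeta^2)$. The denominator is positive for $\zeta>0$, and the ratio reproduces eq.~\eqref{eq:Zsph}. With this choice $L$ is real-analytic around flat space and around all the configurations just mentioned.

\section{Vacuum solutions}\label{sec:sol}

We consider general spherically symmetric fields, not necessarily stationary. The symmetry may be imposed in the action, because the rotation group is compact \cite{Palais}. Let $g_{AB}$ be the metric of the time--radius plane, $s^A$ the unit radial vector orthogonal to $u^A$, and
\begin{equation}
D=s^A\nabla_A,\qquad U=u^A\nabla_AR,\qquad W=DR,\qquad X=W^2-U^2=-\nabla^AR\,\nabla_AR .
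\end{equation}
The frame obeys $\nabla_uu=as$, $\nabla_us=au$, $\nabla_su=K_1s$ and $\nabla_ss=K_1u$, while $K_2=U/R$. We shall need two components of the Hessian of $R$,
\begin{equation}
\Sigma=s^As^B\nabla_A\nabla_BR=DW-K_1U,\qquad \Xi=s^Au^B\nabla_A\nabla_BR=DU-K_1W .
\end{equation}

The tangential and radial eigenvalues of $\cS^i_j$ are
\begin{equation}\label{eq:eig}
\psi=\frac{1-X}{R^2},\qquad \sigma=-\psi-\frac{2\Sigma}{R}.
\end{equation}
Since $DX=2W\Sigma-2U\Xi$, they satisfy
\begin{equation}\label{eq:Dpsi}
D\psi=(\sigma-\psi)\frac WR+\frac{2U\Xi}{R^2}.
\end{equation}
Introduce $\cH(R,X)=R^3h(\psi)$, and denote partial derivatives by subscripts. Eq.~\eqref{eq:Zsph} gives
\begin{equation}\label{eq:ZQ}
R^2\cZ_h=\cH_R+2\cH_X\Sigma,\qquad \cQ=\Theta K+(\sigma-\psi)\,\Theta'K_2 .
\end{equation}
To obtain the second equality, note that $\cQ$ is the derivative of $\cZ_k$ along $K^i_j$, and that this displacement keeps the two tangential eigenvalues equal.

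\subsection{Khronon's equation}

A variation of the khronon at fixed metric is a local boost,
\begin{equation}\label{eq:boost}
\delta u=\varepsilon s,\qquad \delta s=\varepsilon u,\qquad \varepsilon=\pm N\,D\delta T .
\end{equation}
Appendix~\ref{app:boost} shows that $R^2L_h$ changes by a total derivative under any such boost. In spherical symmetry, therefore, $L_h$ does not depend on the foliation, and only $\cQ^2$ contributes to the khronon's equation.

Under eq.~\eqref{eq:boost} we have $\delta\psi=0$, $\delta\sigma=-4\varepsilon\Xi/R$, $\delta K_2=\varepsilon W/R$ and $\delta K_1=D\varepsilon+a\varepsilon$. With the help of eq.~\eqref{eq:Dpsi},
\begin{equation}
R^2\delta\cQ=R^2\Theta\,(D\varepsilon+a\varepsilon)+\varepsilon\left[D(R^2\Theta)-6\Theta'U\Xi\right].
\end{equation}
As $D\varepsilon+a\varepsilon=\nabla_A(\varepsilon s^A)$, an integration by parts turns $R^2\cQ\,\delta\cQ$ into $-\varepsilon J$, with
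\begin{equation}
J=R^2\Theta\,D\cQ+6\Theta'U\Xi\,\cQ .
\end{equation}
A second integration by parts, with $a=D\ln N$, gives the khronon's equation $D(N^2J)=0$.

Consider a leaf that reaches infinity, with $N\to1$, $W\to1$, $K_{ij}=O(R^{-2})$ and $\cR_{ij}=O(R^{-3})$, and with derivatives falling off one power faster. There $J\to0$, so $J=0$ on the whole leaf. This is a linear homogeneous first-order equation for $\cQ$. Its coefficient $6\Theta'U\Xi/(R^2\Theta)=O(R^{-5})$ is integrable, so a non-zero solution has a non-zero limit at infinity. Since $\cQ\to0$, we conclude that
\begin{equation}\label{eq:Q0}
\cQ=0 .
\end{equation}
This generalises the maximal slicing of khronometric theory with $\alpha=0$ \cite{FHB}.

For stationary solutions, eq.~\eqref{eq:Q0} also holds behind UHs. Indeed, $w^2J$ is constant between consecutive zeros of $w$ and vanishes at them, so $J=0$ everywhere. Moreover $U=yR'$ and $\Xi=wyR''$, so that $J=0$ reads
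\begin{equation}
R^2\Theta\,\cQ'+6\Theta'y^2R'R''\cQ=0 .
\end{equation}
This equation is regular at $w=0$, and it propagates $\cQ=0$ inwards.

\subsection{Einstein's equations}

When $\cQ=0$, the term $\cQ^2$ drops out of all the field equations. Let $\mathcal E^{AB}$ be the variation of the $L_h$ action with respect to $g_{AB}$. By eq.~\eqref{eq:lapse}, $\mathcal E^{AB}u_Au_B$ is proportional to $\cZ_h$. But $\mathcal E^{AB}$ does not depend on the foliation, so this is true for \emph{every} unit timelike vector $u$. Hence $\mathcal E^{AB}=0$ if and only if $\cH_R+2\cH_X\Sigma$ vanishes in every frame, that is,
\begin{equation}\label{eq:QT}
2\cH_X\nabla_A\nabla_BR=\cH_R\,g_{AB}.
\end{equation}
The angular equation follows from the Bianchi identity wherever $\nabla R\neq0$.

These are the equations of \cite{KMT,BCH}, and they are integrated in the same way. Contracting with $\nabla^BR$ gives $\nabla_A\cH=0$, so $\cH=2M$ is constant. Since $\cH_X=-Rh'\neq0$, the Hessian of $R$ is pure trace. Thus $\epsilon^{AB}\nabla_BR$ is a Killing vector, and $R$ is an affine parameter along radial null geodesics. The metric is therefore eq.~\eqref{eq:EF} with
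\begin{equation}\label{eq:metric}
R=r,\qquad F=1-r^2\psi,\qquad h(\psi)=\frac{2M}{r^3}.
\end{equation}
Conversely, this metric solves eq.~\eqref{eq:QT}.

We have obtained a Birkhoff theorem: \emph{in the region swept by leaves with the fall-off stated above, every spherically symmetric vacuum solution of eq.~\eqref{eq:L} has locally the metric \eqref{eq:metric}.}

\subsection{The \aet\ flow}

Take $M>0$ and a stationary \aet. Define $r_0(r)=r^3\psi$ and $x=r_0(r)/r$, so that $F=1-x$ and $\Theta=(2M/r_0)^2$. Now $\Xi=0$, and eq.~\eqref{eq:Dpsi} gives $\sigma-\psi=r\,\dd\psi/\dd r$. Eq.~\eqref{eq:ZQ} becomes
\begin{equation}
\cQ=\frac{1}{r^2}\frac{\dd}{\dd r}\left(r^2\Theta\,y\right).
\end{equation}
The general solution of $\cQ=0$ is thus
\begin{equation}\label{eq:sol}
y=-c\,x^2,\qquad w^2=1-x+c^2x^4 ,
\end{equation}
with $c$ a second integration constant. \emph{Eqs.~\eqref{eq:metric} and \eqref{eq:sol} give all the stationary, spherically symmetric, asymptotically flat vacuum solutions of positive mass.}

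To restore $\beta$, replace $K_{ij}$ by $\sqrt{1-\beta}\,K_{ij}$ throughout the action. The low-energy limit is then eq.~\eqref{eq:Lkh} with $\alpha=0$. By eq.~\eqref{eq:frame}, the only change in the stationary solutions is $y\to y/\sqrt{1-\beta}$ at fixed $w$ and $R$. For $c^2=27/256$ and $c>0$, the result is precisely eq.~\eqref{eq:ML} with $x=r_0(r)/r$.

The choice \eqref{eq:hH} gives $\psi=2M/(r^3+2M\ell^2)$, which is Hayward's profile \eqref{eq:Hayward}. Hence \emph{the connected configuration of \cite{ML} is an exact vacuum solution of the theory \eqref{eq:L}, \eqref{eq:hH} for every $M>0$, at fixed couplings.} Other profiles correspond to other functions $h$. For instance, Dymnikova's \cite{Dymnikova} follows from inverting $\psi=h\,(1-e^{-1/(\ell^2h)})$ for $h>0$, with $h=\psi$ for $\psi\le0$.

Near the origin, in both examples, $F=1-r^2/\ell^2+O(r^5)$ and $y=O(r^4)$. The core is de Sitter, and $K_{ij}$ and $a_i$ tend to zero there. The field equations hold for all $r>0$. At $r=0$ itself the fields are regular, but $\psi$ reaches the limiting value $\ell^{-2}$, where the resummed Lagrangian is singular. The same happens in \cite{BCH}, and section~\ref{sec:nogoC} shows that it is the price of a free mass.

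\section{Horizons}\label{sec:hor}

The constant $c$ is restricted by the requirement that $w$ be real:
\begin{equation}\label{eq:cbound}
c^2\geq\frac{x-1}{x^4}\qquad\text{for all }r>0 .
\end{equation}
UHs occur where equality holds. The right-hand side increases up to $x=4/3$, where it equals $27/256$, and decreases afterwards.

We specialise to eq.~\eqref{eq:hH} and $\beta=0$, and take $c\geq0$, since $c\to-c$ is time reversal. Here $1/x=r/(2M)+\ell^2/r^2$ is strictly convex. So $x$ vanishes at both ends and has a single, non-degenerate maximum,
\begin{equation}
x_\star=\frac13\Big(\frac{4M}{\ell}\Big)^{2/3}\qquad\text{at}\qquad r_\star=(4M\ell^2)^{1/3}.
\end{equation}
There are three regimes.

For $M>2\ell$ we have $x_\star>4/3$, and eq.~\eqref{eq:cbound} requires $c^2\geq27/256$. If the inequality is strict, there is no UH. If it is saturated, $w^2$ has a double zero at each of the two radii where $x=4/3$. Smoothness forces $w$ to change sign at both, which gives eq.~\eqref{eq:ML}. Therefore, \emph{for each $M>2\ell$, the configuration of \cite{ML} is the only stationary, spherically symmetric, asymptotically flat vacuum solution with a UH, up to time reversal.} One value of $c$ makes both UHs regular at once. The surface gravities and the causal structure found in \cite{ML} apply to it unchanged.

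For $3\sqrt3\,\ell/4<M<2\ell$ we have $1<x_\star<4/3$, and there are two KHs. The value $c^2=27/256$ gives the intermediate configuration of \cite{ML}, which has no UH. However, $c^2$ can now be lowered to $(x_\star-1)/x_\star^4$. At this value $w$ has one simple zero, at $r_\star$, and tends to $-1$ at the centre. This is a regular black hole with a \emph{single} UH. At its inner KH $w=y$, so the \aet\ leaves the ingoing chart \eqref{eq:EF} and crosses the other branch of that horizon. It is regular in the outgoing chart, where its time component is $1/(w+y)$. The pairing of UHs argued for in \cite{ML} thus relies on one ingoing chart covering the whole flow.

For $M<3\sqrt3\,\ell/4$ we have $x_\star<1$. There are no horizons, every $c$ is allowed, and the solutions are stars with a de Sitter core.

\section{Conclusions}\label{sec:conc}

The regular configurations of \cite{ML} cannot be produced by the higher spatial derivatives of Ho\v{r}ava gravity. They violate the momentum constraint, which the potential does not enter. Changing their profiles does not rescue the proposal: solutions with a regular centre cannot have a freely varying mass, and black bounces obey the bound \eqref{eq:bound}. These statements concern smooth, stationary, spherically symmetric vacuum solutions. They leave open regular solutions of special mass, interiors that remain time dependent, and solutions that are not smooth at a UH.

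The connected configurations do solve the theory \eqref{eq:L}, which has the same symmetries and reduces to khronometric theory with $\alpha=0$. There the mass is an integration constant, the \aet\ is determined dynamically, and the black hole with two UHs is unique. The construction also provides four-dimensional counterparts of the quasi-topological densities that are polynomial at every order.

This theory was designed for the purpose, and we make no claim that it is renormalisable. We have not counted its degrees of freedom away from spherical symmetry or studied its stability. Nor have we realised the non-connected class, which the Birkhoff theorem excludes from the theories considered here.

On the other hand, the stability of the inner UH, raised as a question in \cite{ML}, can now be posed with definite equations of motion. For $\beta=0$, minimally coupled matter does not enter the khronon's equation. In spherical symmetry, the problem therefore reduces to eq.~\eqref{eq:QT} with a source, together with the slicing condition $\cQ=0$.

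\appendix

\section{Smoothness of the Lagrangian}\label{app:smooth}

Let $q(\sigma)=3\sigma^2-2e_1\sigma+4e_2-e_1^2$. One checks that $q(\sigma_1)=-(\sigma_2-\sigma_3)^2$, and cyclically. Eq.~\eqref{eq:Z} is therefore the second divided difference of $qf$ at the points $\sigma_1,\sigma_2,\sigma_3$. This can be written as an integral of $(qf)''$ over a simplex, so it is a smooth symmetric function of the eigenvalues when $f$ is smooth on $\mathbb R$. By Glaeser's theorem \cite{Glaeser}, a smooth symmetric function is a smooth function of the elementary symmetric polynomials. Hence $\cZ_f$ is smooth in $\cS^i_j$.

Now let $f$ be smooth only for $\sigma<\ell^{-2}$. Put $\zeta_i=1-\ell^2\sigma_i$ and
\begin{equation}
\omega=\left(\frac{\zeta_1^2\zeta_2^2+\zeta_2^2\zeta_3^2+\zeta_3^2\zeta_1^2}{\zeta_1^2+\zeta_2^2+\zeta_3^2}\right)^{1/2}.
\end{equation}
This is a smooth positive invariant on the open set $\mathcal D$ where at most one $\zeta_i$ vanishes. Choose a smooth function $\rho$ that equals $0$ below $1/4$ and $1$ above $1/2$. We define $\cZ_f$ on $\mathcal D$ by eq.~\eqref{eq:Z} with $f(\sigma)$ replaced by $\rho\big((1-\ell^2\sigma)/\omega\big)f(\sigma)$, extended by zero. The new function is smooth on $\mathbb R$ and depends smoothly on $\omega$, so the previous argument applies locally on $\mathcal D$.

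Near $\cS=0$ the cut-off equals one, and the expansion about flat space is unchanged. For $(\zeta_1,\zeta_2,\zeta_3)=(\xi,\zeta,\zeta)$ with $\zeta>0$, we have $\omega^2\le2\zeta^2$. The cut-off then equals one near the double eigenvalue, and eq.~\eqref{eq:Zsph} holds for every $\sigma$.

Finally, replacing $K_{ij}$ by $tK_{ij}$ in a spherically symmetric configuration changes the double eigenvalue to $\psi-(1-t^2)K_2^2\le\psi$. If $\psi<\ell^{-2}$, the whole path $0\le t\le1$ thus lies in $\mathcal D$, and so do all nearby paths. Since $\cZ_h[t]$ is a smooth function of $t^2$, the integral in eq.~\eqref{eq:L} converges and is smooth. For eq.~\eqref{eq:rational} the same argument gives analyticity, because its denominator is $\zeta_1^2\zeta_2^2+\zeta_2^2\zeta_3^2+\zeta_3^2\zeta_1^2$.

\section{Independence of the foliation}\label{app:boost}

Regard $\cH$ as a function of $R$, $W$ and $U$, and define
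\begin{equation}
\cG=\cH(R,W,0)-\int_0^1\frac{\cH(R,W,tU)-\cH(R,W,0)}{t^2}\,\dd t,\qquad \cP=\frac{\cG_W}{W}.
\end{equation}
Both are smooth, as $\cH$ depends only on $R$, $W^2$ and $U^2$. By eq.~\eqref{eq:ZQ}, $R^2\cZ_h=\cH_R+(\cH_W/W)\,DW+\cH_UK_1$. Inserting this in eq.~\eqref{eq:L}, where $t$ multiplies both $U$ and $K_1$, gives
\begin{equation}\label{eq:Lred}
\tfrac12R^2L_h=\cG_R+\cP\,DW+\cG_UK_1 .
\end{equation}

An integration by parts in $t$ shows that $\cG-U\cG_U=\cH$. Differentiating this relation with respect to $U$ and to $W$, we get
\begin{equation}
\cG_{UU}=2\cH_X=\cP-U\cP_U .
\end{equation}
Let $\cB=W\partial_U+U\partial_W$ and $\cF=\cG_U+U\cP$. The last equation and $\cG_{UW}=W\cP_U$ imply
\begin{equation}\label{eq:ids}
\cB\cG=W\cF,\qquad \cF_W=\cB\cP,\qquad \cF_U=2\cP,\qquad \cB\cG_U=W\cP .
\end{equation}

Under the boost \eqref{eq:boost}, a function of $R,W,U$ changes by $\varepsilon\cB$ acting on it, and $\delta K_1=D\varepsilon+a\varepsilon$. The commutator $[u,s]=au-K_1s$ gives $u^A\nabla_AW=DU+aU-K_1W$, whence
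\begin{equation}
\delta(DW)=U(D\varepsilon+a\varepsilon)+\varepsilon\,(2DU-K_1W).
\end{equation}
The variation of eq.~\eqref{eq:Lred} is therefore
\begin{equation}
\cF\,(D\varepsilon+a\varepsilon)+\varepsilon\left[\cB\cG_R+(\cB\cP)\,DW+2\cP\,DU+(\cB\cG_U-W\cP)K_1\right].
\end{equation}
By eq.~\eqref{eq:ids}, the square bracket equals $\cF_RW+\cF_WDW+\cF_UDU=D\cF$. The variation is thus the total derivative $\nabla_A(\varepsilon\cF s^A)$, as claimed.

\end{document}
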